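\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Explicit Formulae for\\
Star Products on ${\mathbb C}P^N$ and ${\mathbb C}H^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the all-order formulae of Sako, Suzuki and Umetsu
for the star products with separation of variables on ${\mathbb C}P^N$ and
${\mathbb C}H^N$. On these spaces, the left star multiplication by an
anti-holomorphic coordinate is the quotient of two first order differential
operators, and the formulae are the geometric series of this quotient.
No ansatz is made and no recursion relation has to be solved. The proof is
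self-contained, including the associativity of the product.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Deformation quantization, as formulated in \cite{BFFLS}, replaces the
pointwise product of functions by an associative formal power series in a
parameter $\hbar$. For K\"ahler manifolds the subject grew out of the work of
Berezin \cite{Berezin}; see \cite{Moreno, CGR}. Karabegov \cite{K96} showed
that every K\"ahler metric determines a star product with separation of
variables, whose multiplication operators are found order by order from an
infinite system of commutator equations.

Sako, Suzuki and Umetsu solved this system for ${\mathbb C}P^N$ and
${\mathbb C}H^N$ \cite[Theorems 3.1 and 5.1]{SSU}. They make an ansatz for the
operator $L_{\bar z^l}$ of left multiplication by $\bar z^l$, compute
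commutators with differential operators of arbitrary order, and solve the
resulting two-index recursion by generating functions. Associativity is taken
from Karabegov's existence theorem. A second derivation, in
\cite[Section 6]{SSU} and \cite{HS}, starts from a covariant ansatz and also
passes through higher order commutators and a recursion. Another route is
reduction from ${\mathbb C}^{N+1}\setminus\{0\}$. It was introduced by
Bordemann, Brischle, Emmrich and Waldmann \cite{BBEW}, who construct an
equivalence transformation of the Wick product and then pass to a quotient
algebra; see also \cite{Gloessner, K06}.\footnote{For the fuzzy
${\mathbb C}P^N$ see \cite{Bal}, and for convergent formulae in dimension one
see \cite{HMRS}.} It yields a different expression, in homogeneous
coordinates, which must then be compared with that of \cite{SSU}.

The purpose of this article is to prove the theorems of \cite{SSU} by a single
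division. On ${\mathbb C}P^N$, with $\rho=1+|z|^2$ and $\Phi=\ln\rho$, we have
\begin{equation}
 \rho^{-1}=1-z^k\,\partial_k\Phi, \qquad \rho^{-1}\,\bar z^l=\partial_l\Phi .
 \label{idea}
\end{equation}
The holomorphic factor $z^k$ stands on the left and the anti-holomorphic factor
$\bar z^l$ on the right, so both identities should remain true for the star
product. Left multiplication by $\partial_k\Phi$ is required to be
$P_k=\partial_k\Phi+\hbar\partial_k$. This forces
\begin{equation}
 L_{\bar z^l}=(1-z^kP_k)^{-1}P_l . \label{idea2}
\end{equation}
Conversely, the right hand side satisfies all of Karabegov's commutator
equations because $z^k$ and $P_k$ do. Thus the existence theorem is not needed,
and it only remains to expand the inverse.

The commutant formalism and the Taylor formula which recovers the whole product
from $L_{\bar z^l}$ are due to Karabegov \cite{K96}, and we include their short
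proofs. He has also computed multiplication operators from known ones by
algebraic operations and inversion in other settings \cite{K07, K10}. Formula
(\ref{idea2}) is a formal counterpart of the familiar expression
$(\lambda+z^k\partial_k)^{-1}\partial_l$ for the adjoint of $z^l$ on the weighted
Bergman space with kernel $(1-z\cdot\bar w)^{-\lambda}$. What we contribute is
the use of (\ref{idea}) to obtain the existence and the explicit form of the
star product in one step.

The article is arranged as follows. Section \ref{Review} contains the
definitions and the two general facts that we use. Sections \ref{CPN} and
\ref{CHN} prove the formulae for ${\mathbb C}P^N$ and ${\mathbb C}H^N$. In
Section \ref{Summary} we deduce the covariant form of the product and show that
the same division works for Grassmannians.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Review of star products with separation of variables}
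\label{Review}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section follows \cite{K96}. Let $U$ be a chart of a K\"ahler manifold,
with coordinates $z^1,\dots,z^N$ and a real K\"ahler potential $\Phi$. Repeated
indices are summed. We write $\partial_k=\partial/\partial z^k$,
$\partial_{\bar l}=\partial/\partial\bar z^l$ and
\begin{equation}
 g_{k\bar l}=\partial_k\partial_{\bar l}\Phi,\qquad
 g^{\bar lk}g_{k\bar m}=\delta_{lm},\qquad
 D^{\bar l}=g^{\bar lk}\partial_k,\qquad
 D^{k}=g^{\bar lk}\partial_{\bar l}.
\end{equation}
The Poisson bracket is normalized by
$i\{f,g\}=\partial_{\bar l}f\,D^{\bar l}g-\partial_{\bar l}g\,D^{\bar l}f$.
We introduce the operators
\begin{equation}
 P_k=\partial_k\Phi+\hbar\partial_k,\qquad
 \bar P_l=\partial_{\bar l}\Phi+\hbar\partial_{\bar l}.
\end{equation}

\begin{defn}[Star product]
A star product is an associative ${\mathbb C}[[\hbar]]$-bilinear product
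$f*g=\sum_{n\ge0}\hbar^nC_n(f,g)$ on $C^\infty[[\hbar]]$ with unit $1$, where
the $C_n$ are bidifferential operators, $C_0(f,g)=fg$ and
$C_1(f,g)-C_1(g,f)=i\{f,g\}$. We write $f*g=L_fg=R_gf$.
\end{defn}

\begin{defn}[Separation of variables]
A star product has separation of variables if $a*f=af$ and $f*b=fb$ for all
locally defined holomorphic $a$ and anti-holomorphic $b$. It is called standard
if, in addition, $L_{\partial_k\Phi}=P_k$ and
$R_{\partial_{\bar l}\Phi}=\bar P_l$.
\end{defn}

The standard product is the one studied in \cite{SSU}. A formal differential
operator is a series $\sum_{n\ge0}\hbar^nA_n$ of differential operators on $U$.
Among these we consider the commutant
\begin{equation}
 {\cal L}=\{A\mid [A,\bar z^l]=[A,\bar P_l]=0,\ \ l=1,\dots,N\}.
\end{equation}
Like any commutant, ${\cal L}$ is an algebra, and it contains $A^{-1}$ whenever
$A\in{\cal L}$ is invertible as a formal differential operator. It contains the
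holomorphic functions. It also contains $P_k$, since
$[P_k,\bar P_l]=\hbar g_{k\bar l}-\hbar g_{k\bar l}=0$.

The conditions $[A,\bar z^l]=0$ say that $A$ involves only the derivatives
$\partial_k$, so that $A$ commutes with every anti-holomorphic function. A
change of coordinates and of potential replaces $\bar P_l$ by
$b_l^m\bar P_m+b_l$ with anti-holomorphic $b_l^m$ and $b_l$. Hence ${\cal L}$
depends only on the K\"ahler structure.

\begin{lem}\label{unique}
If $A\in{\cal L}$ and $A1=0$, then $A=0$.
\end{lem}

\begin{proof}
Otherwise let $B$ be the first nonzero coefficient of $A$. It involves only the
$\partial_k$, commutes with each $\partial_{\bar l}\Phi$, and satisfies $B1=0$.
Let $d$ be its order and $\sigma(\xi_1,\dots,\xi_N)$ its principal symbol. The
part of order $d-1$ of $[B,\partial_{\bar l}\Phi]=0$ gives
$g_{k\bar l}\,\partial\sigma/\partial\xi_k=0$. So $\sigma$ does not depend on
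$\xi$, and $d=0$. Then $B$ is multiplication by $B1=0$, a contradiction.
\end{proof}

\begin{prop}\label{taylor}
Suppose that $Y^1,\dots,Y^N$ are formal differential operators with
\begin{equation}
 \bar z^l+Y^l\in{\cal L},\qquad Y^l=O(\hbar),\qquad Y^l1=0. \label{hyp}
\end{equation}
Then the $Y^l$ commute, and there is exactly one standard star product on $U$.
It is given by
\begin{equation}
 L_f=\sum_\mu\frac{1}{\mu!}\,(\bar\partial^{\mu}f)\,Y^\mu,\qquad
 R_g=\sum_\mu\frac{1}{\mu!}\,(\partial^{\mu}g)\,\bar Y^\mu , \label{LR}
\end{equation}
where $\mu$ runs over multi-indices and $\bar Y^l$ is the complex conjugate of
$Y^l$, with $\hbar$ real. In particular $Y^l=L_{\bar z^l}-\bar z^l$ and
$\bar Y^l=R_{z^l}-z^l$. The products so obtained on two charts agree on their
intersection.
\end{prop}

\begin{proof}
By (\ref{hyp}), $[\bar z^m,Y^l]=0$ and $[\bar P_m,Y^l]=-\hbar\delta_{lm}$. The
operator $[Y^l,Y^m]=[\bar z^l+Y^l,\bar z^m+Y^m]$ lies in ${\cal L}$ and
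annihilates $1$, so it is zero. Define $L_f$ by (\ref{LR}), a finite sum at each
order in $\hbar$, and put $f*g=L_fg$. Then $L_f1=f$ and $[\bar z^m,L_f]=0$, and
the Leibniz rule gives
\[
 [\bar P_m,L_f]
 =\hbar\sum_\mu\frac{1}{\mu!}(\bar\partial^{\mu+e_m}f)\,Y^\mu
 -\hbar\sum_\mu\frac{\mu_m}{\mu!}(\bar\partial^{\mu}f)\,Y^{\mu-e_m}=0,
\]
where $e_m$ is the $m$-th unit vector. Thus $L_f\in{\cal L}$, and by
Lemma \ref{unique}
\begin{equation}
 A=L_{A1}\qquad\mbox{for every }A\in{\cal L}. \label{A1}
\end{equation}

Taking $A=L_fL_g$ gives $L_fL_g=L_{f*g}$, which is associativity. Taking $A=a$
holomorphic and $A=P_k$ gives $L_a=a$ and $L_{\partial_k\Phi}=P_k$. Applying
$[L_f,b]=0$ and $[L_f,\bar P_l]=0$ to $1$ gives $R_b=b$ for anti-holomorphic $b$
and $R_{\partial_{\bar l}\Phi}=\bar P_l$. In particular $1$ is the unit. The
terms of order $\hbar$ in $L_{\partial_k\Phi}=P_k$ show that
$Y^l=\hbar D^{\bar l}+O(\hbar^2)$, so
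$f*g=fg+\hbar\,\partial_{\bar l}f\,D^{\bar l}g+O(\hbar^2)$. Hence $*$ is a
standard star product.

By associativity $R_g$ commutes with $z^k$ and $P_k$. Its complex conjugate
therefore lies in ${\cal L}$ and equals $L_{\bar g}$ by (\ref{A1}). This is the
second formula in (\ref{LR}). Likewise, left multiplication by $f$ in any
standard product lies in ${\cal L}$ and maps $1$ to $f$, so it equals $L_f$.
Finally, two charts define the same ${\cal L}$ on their intersection, and hence
the same $L_f$ there by Lemma \ref{unique}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The standard star product on ${\mathbb C}P^N$}
\label{CPN}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We carry a sign $\kappa=\pm1$ through the calculation, so that it applies also
to ${\mathbb C}H^N$. Let
\begin{equation}
 \rho=1+\kappa|z|^2,\qquad \Phi=\kappa\ln\rho,\qquad E=\rho\,z^k\partial_k
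\end{equation}
on $U=\{z\in{\mathbb C}^N\mid\rho>0\}$. For $\kappa=1$ this describes each of
the $N+1$ affine charts of ${\mathbb C}P^N$. We have
$\partial_k\Phi=\bar z^k/\rho$, $\partial_{\bar l}\Phi=z^l/\rho$ and
$g^{\bar lk}=\rho\,(\delta_{lk}+\kappa\bar z^lz^k)$, so that
\begin{equation}
 D^{\bar l}=\rho\,\partial_l+\kappa\bar z^lE,\qquad
 E=\partial_{\bar j}\Phi\,D^{\bar j}. \label{DE}
\end{equation}

Since $E$ commutes with $\bar z^l$, the operator versions of (\ref{idea}) are
\begin{align}
 \rho\,(1-\kappa z^kP_k)&=1-\kappa\hbar E, \label{den}\\
 \rho\,P_l=\bar z^l+\hbar\rho\,\partial_l
 &=(1-\kappa\hbar E)\,\bar z^l+\hbar D^{\bar l}. \label{num}
\end{align}
The operator (\ref{den}) is invertible by the geometric series. Multiplying
(\ref{num}) on the left by its inverse, we find
\begin{equation}
 (1-\kappa z^kP_k)^{-1}P_l=\bar z^l+Y^l,\qquad
 Y^l:=\hbar\,(1-\kappa\hbar E)^{-1}D^{\bar l}. \label{key}
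\end{equation}
The left hand side lies in ${\cal L}$, because $z^k$ and $P_k$ do. Clearly
$Y^l=O(\hbar)$ and $Y^l1=0$. By Proposition \ref{taylor}, the standard star
product exists and $L_{\bar z^l}$ is the operator (\ref{key}).

It remains to write $Y^l$ in the notation of \cite{SSU}. Put $E_0=1$,
$\gamma_0=1$ and
\begin{equation}
 E_m=\partial_{\bar j_1}\Phi\cdots\partial_{\bar j_m}\Phi\,
 D^{\bar j_1}\cdots D^{\bar j_m},\qquad
 \gamma_m=\prod_{r=0}^{m-1}\frac{\hbar}{1-\kappa r\hbar}. \label{gamma}
\end{equation}
As $D^{\bar j}(\partial_{\bar l}\Phi)=\delta_{jl}$, the vector field
$E=\partial_{\bar j}\Phi\,D^{\bar j}$ maps each function $\partial_{\bar l}\Phi$
to itself. The Leibniz rule gives $EE_m=mE_m+E_{m+1}$, that is,
\begin{equation}
 E_m=E(E-1)\cdots(E-m+1).
\end{equation}
By the definition of the Stirling numbers of the second kind,
$E^n=\sum_{m=0}^nS(n,m)E_m$. The geometric series in (\ref{key}) is therefore
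\begin{equation}
 Y^l=\sum_{n=1}^\infty\kappa^{n-1}\hbar^n\sum_{m=1}^nS(n-1,m-1)\,
 E_{m-1}D^{\bar l}. \label{stirling}
\end{equation}
To collect the terms with the same $m$, note that
\[
 (1-\kappa\hbar E)\,\kappa^m\gamma_{m+1}E_m
 =\hbar\left(\kappa^m\gamma_mE_m-\kappa^{m+1}\gamma_{m+1}E_{m+1}\right).
\]
The sum of the right hand side over $m\ge0$ telescopes to $\hbar$, and so
\begin{equation}
 Y^l=\sum_{m=1}^\infty\kappa^{m-1}\gamma_m\,E_{m-1}D^{\bar l}. \label{Y}
\end{equation}

Setting $\kappa=1$ in (\ref{stirling}) and (\ref{Y}), and using
Proposition \ref{taylor} on each affine chart, we have proved Theorem 3.1 of
\cite{SSU}.

\begin{thm}\label{thmCP}
There is a unique standard star product with separation of variables on
${\mathbb C}P^N$. In inhomogeneous coordinates, with $\Phi=\ln(1+|z|^2)$, it is
$f*g=L_fg=R_gf$, where
\begin{equation}
 L_f=\sum_\mu\frac{1}{\mu!}(\bar\partial^\mu f)\,(L_{\bar z}-\bar z)^\mu,
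 \qquad
 R_g=\sum_\mu\frac{1}{\mu!}(\partial^\mu g)\,(R_z-z)^\mu \label{LRthm}
\end{equation}
and
\begin{align}
 L_{\bar z^l}&=\bar z^l+\sum_{m=1}^\infty\alpha_m(\hbar)\,
 \partial_{\bar j_1}\Phi\cdots\partial_{\bar j_{m-1}}\Phi\,
 D^{\bar j_1}\cdots D^{\bar j_{m-1}}D^{\bar l}, \label{LCP}\\
 R_{z^l}&=z^l+\sum_{m=1}^\infty\alpha_m(\hbar)\,
 \partial_{j_1}\Phi\cdots\partial_{j_{m-1}}\Phi\,
 D^{j_1}\cdots D^{j_{m-1}}D^{l}.
\end{align}
The coefficients are
\begin{equation}
 \alpha_m(\hbar)=\sum_{n=m}^\infty S(n-1,m-1)\,\hbar^n
 =\prod_{r=0}^{m-1}\frac{\hbar}{1-r\hbar}
 =\frac{\Gamma(1-m+1/\hbar)}{\Gamma(1+1/\hbar)} .
\end{equation}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The hyperbolic case ${\mathbb C}H^N$}
\label{CHN}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\kappa=-1$ the chart $U$ is the unit ball, which is all of
${\mathbb C}H^N$. Equations (\ref{key}), (\ref{stirling}) and (\ref{Y}) were
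proved for both signs, so they also give Theorem 5.1 of \cite{SSU}.

\begin{thm}\label{thmCH}
There is a unique standard star product with separation of variables on
${\mathbb C}H^N$. With $\Phi=-\ln(1-|z|^2)$, it is given by (\ref{LRthm}) and
\begin{align}
 L_{\bar z^l}&=\bar z^l+\sum_{m=1}^\infty(-1)^{m-1}\beta_m(\hbar)\,
 \partial_{\bar j_1}\Phi\cdots\partial_{\bar j_{m-1}}\Phi\,
 D^{\bar j_1}\cdots D^{\bar j_{m-1}}D^{\bar l},\\
 R_{z^l}&=z^l+\sum_{m=1}^\infty(-1)^{m-1}\beta_m(\hbar)\,
 \partial_{j_1}\Phi\cdots\partial_{j_{m-1}}\Phi\,
 D^{j_1}\cdots D^{j_{m-1}}D^{l},
\end{align}
where
\begin{equation}
 \beta_m(\hbar)=(-1)^m\alpha_m(-\hbar)
 =\prod_{r=0}^{m-1}\frac{\hbar}{1+r\hbar}
 =\frac{\Gamma(1/\hbar)}{\Gamma(m+1/\hbar)} .
\end{equation}
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}
\label{Summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

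We have derived the star products of \cite{SSU}, for all $N$, all smooth
functions and all orders in $\hbar$, from the identity (\ref{key}). Its left
hand side shows that the commutator equations hold, and its right hand side is
the explicit formula. The coefficient of $\hbar^n$ in $L_{\bar z^l}$ is just
$(\kappa E)^{n-1}D^{\bar l}$ for $n\ge1$. The Stirling numbers appear only when
this power is reordered. The Fock representations in \cite{SSU} are a separate
application of these formulae to the function $e^{-\Phi/\hbar}$, which is not a
formal power series in $\hbar$, and we do not treat them.

We close with two comments, neither of which is used above.

First, the covariant formula of \cite[Section 6]{SSU},
\begin{equation}
 f*g=\sum_{n=0}^\infty\frac{\gamma_n}{n!}\,
 g_{j_1\bar k_1}\cdots g_{j_n\bar k_n}
 \left(D^{j_1}\cdots D^{j_n}f\right)
 \bigl(D^{\bar k_1}\cdots D^{\bar k_n}g\bigr), \label{cov}
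\end{equation}
also follows from (\ref{key}) without an ansatz. The star product is invariant
under holomorphic isometries, since ${\cal L}$ depends only on the K\"ahler
structure. The right hand side is invariant as well. Indeed, $\nabla_{\bar k}$
acts as $\partial_{\bar k}$ on tensors with only holomorphic indices, so
$D^{j_1}\cdots D^{j_n}f$ is the tensor $\nabla^{j_1}\cdots\nabla^{j_n}f$, and
similarly for the last factor. The holomorphic isometries act transitively, so
it suffices to prove (\ref{cov}) at $z=0$.

The $(1,0)$ vector fields $[D^{\bar l},E]$ and $D^{\bar l}$ both map
$\partial_{\bar m}\Phi$ to $\delta_{lm}$. They are therefore equal, because
$(g_{k\bar m})$ is invertible. Thus $D^{\bar l}E=(E+1)D^{\bar l}$, and
\[
 Y^{k_1}\cdots Y^{k_n}
 =\Bigl(\,\prod_{r=0}^{n-1}\hbar\bigl(1-\kappa\hbar(E+r)\bigr)^{-1}\Bigr)
 D^{\bar k_1}\cdots D^{\bar k_n}.
\]
Since $(Eu)(0)=0$ for every function $u$, formula (\ref{LR}) gives
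\[
 (f*g)(0)=\sum_{n=0}^\infty\frac{\gamma_n}{n!}\,
 (\partial_{\bar k_1}\cdots\partial_{\bar k_n}f)(0)\,
 (D^{\bar k_1}\cdots D^{\bar k_n}g)(0).
\]
Now $D^j$ and $\partial_{\bar j}$ commute with $z^1,\dots,z^N$, and the
coefficients of $D^j-\partial_{\bar j}$ lie in the ideal generated by these
functions. Hence
$(D^{j_1}\cdots D^{j_n}f)(0)=(\partial_{\bar j_1}\cdots\partial_{\bar j_n}f)(0)$.
Together with $g_{j\bar k}(0)=\delta_{jk}$, this proves (\ref{cov}).

Second, the division also works for matrices. Let $Z$ be a complex $p\times q$
matrix, $B=1+\kappa Z^\dagger Z$, and $\Phi=\kappa\ln\det B$ on the set where
$B>0$. This is an affine chart of a Grassmannian for $\kappa=1$, and its
noncompact dual for $\kappa=-1$. Define matrices of operators by
\begin{gather*}
 \boldsymbol\partial_{ai}=\frac{\partial}{\partial Z_{ia}},\qquad
 \Theta_{ab}=Z_{ib}\,\boldsymbol\partial_{ai},\\
 {\bf P}_{ai}=\frac{\partial\Phi}{\partial Z_{ia}}
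 +\hbar\,\boldsymbol\partial_{ai},\qquad
 {\bf Q}_{ab}=\delta_{ab}-\kappa Z_{ib}{\bf P}_{ai}.
\end{gather*}
From $\partial\Phi/\partial Z_{ia}=(B^{-1}Z^\dagger)_{ai}$ we get
$B{\bf Q}=1-\kappa\hbar B\Theta$ and
$B{\bf P}=Z^\dagger+\hbar B\boldsymbol\partial$. Therefore
\begin{equation}
 {\bf Q}^{-1}{\bf P}=Z^\dagger+\hbar\,(1-\kappa\hbar B\Theta)^{-1}
 B\,(\boldsymbol\partial+\kappa\,\Theta Z^\dagger). \label{grass}
\end{equation}
The entries of ${\bf P}$ and ${\bf Q}$, and hence those of
${\bf Q}^{-1}{\bf P}$, lie in ${\cal L}$. The entries of the last term are
$O(\hbar)$ and annihilate $1$, because $Z^\dagger$ is anti-holomorphic. By
Proposition \ref{taylor}, (\ref{grass}) is the matrix of left multiplications by
the entries of $Z^\dagger$, and (\ref{LR}) gives the standard star product for
all $p$ and $q$. Other explicit expressions were obtained for Grassmannians by
Schirmer \cite{Schirmer} through reduction, and for $p=q=2$ by Okuda and Sako
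\cite{OS} through the recurrence relations of \cite{HS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As an illustration we write out the case of ${\mathbb C}P^1$. Here
$\rho=1+|z|^2$, $\bar D=\rho^2\partial$, and (\ref{key}) reads
\[
 L_{\bar z}=\bar z+\hbar\,(1-\hbar\rho z\partial)^{-1}\rho^2\partial .
\]
By induction $\bar D^mz=m!\,\bar z^{m-1}\rho^{m+1}$ for $m\ge1$. Then
(\ref{LCP}) gives
\begin{align*}
 \bar z*z&=|z|^2+\rho^2\sum_{m=1}^\infty m!\,\alpha_m(\hbar)\,|z|^{2(m-1)}\\
 &=|z|^2+\hbar\rho^2\,{}_2F_1(1,2;1-1/\hbar;-|z|^2),
\end{align*}
in agreement with the appendix of \cite{SSU}.

\begin{thebibliography}{99}

\bibitem{BFFLS}
F.~Bayen, M.~Flato, C.~Fronsdal, A.~Lichnerowicz and D.~Sternheimer,
Deformation theory and quantization I, II,
Ann. Phys. {\bf 111} (1978) 61--151.

\bibitem{Berezin}
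F.~A.~Berezin, Quantization, Math. USSR Izv. {\bf 8} (1974) 1109--1165.

\bibitem{Moreno}
C.~Moreno, $*$-products on some K\"ahler manifolds,
Lett. Math. Phys. {\bf 11} (1986) 361--372.

\bibitem{CGR}
M.~Cahen, S.~Gutt and J.~Rawnsley, Quantization of K\"ahler manifolds II,
Trans. Amer. Math. Soc. {\bf 337} (1993) 73--98.

\bibitem{K96}
A.~V.~Karabegov, Deformation quantizations with separation of variables on a
K\"ahler manifold, Commun. Math. Phys. {\bf 180} (1996) 745--755,
arXiv:hep-th/9508013.

\bibitem{SSU}
A.~Sako, T.~Suzuki and H.~Umetsu, Explicit formulae for noncommutative
deformations of ${\mathbb C}P^N$ and ${\mathbb C}H^N$,
J. Math. Phys. {\bf 53} (2012) 073502, arXiv:1204.4030.

\bibitem{HS}
K.~Hara and A.~Sako, Noncommutative deformations of locally symmetric K\"ahler
manifolds, arXiv:1608.08146.

\bibitem{BBEW}
M.~Bordemann, M.~Brischle, C.~Emmrich and S.~Waldmann, Phase space reduction
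for star-products: an explicit construction for ${\mathbb C}P^n$,
Lett. Math. Phys. {\bf 36} (1996) 357--371, arXiv:q-alg/9503004.

\bibitem{Gloessner}
P.~Gl\"ossner, Star product reduction for coisotropic submanifolds of
codimension 1, arXiv:math/9805049.

\bibitem{K06}
A.~V.~Karabegov, Deformation quantization of a K\"ahler--Poisson structure
vanishing on a Levi nondegenerate hypersurface, arXiv:math/0608070.

\bibitem{Bal}
A.~P.~Balachandran, B.~P.~Dolan, J.~Lee, X.~Martin and D.~O'Connor,
Fuzzy complex projective spaces and their star-products, arXiv:hep-th/0107099.

\bibitem{HMRS}
M.~Heins, A.~Moucha, O.~Roth and T.~Sugawa, Peschl--Minda derivatives and
convergent Wick star products on the disk, the sphere and beyond,
arXiv:2308.01101.

\bibitem{K07}
A.~V.~Karabegov, A formal model of Berezin--Toeplitz quantization,
arXiv:math/0607365.

\bibitem{K10}
A.~V.~Karabegov, Star products with separation of variables admitting a smooth
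extension, arXiv:1012.5495.

\bibitem{Schirmer}
J.~Schirmer, A star product for complex Grassmann manifolds,
arXiv:q-alg/9709021.

\bibitem{OS}
T.~Okuda and A.~Sako, Deformation quantization with separation of variables of
$G_{2,4}({\mathbb C})$, SIGMA {\bf 21} (2025) 061, arXiv:2401.00500.

\end{thebibliography}
\end{document}
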